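# A short proof of attraction and uniqueness for the semidiscrete stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurth, Khanin and Navarro Lameda proved that the stochastic heat equation on $\mathbb Z^d$, $d\ge3$, with small coupling has, up to a factor, a unique global stationary solution of subexponential growth, and that this solution attracts all subexponential initial data. We give a short, self-contained proof. After conditioning the random walk on its number of jumps in each direction, the main estimate follows from Stirling's formula and the pigeonhole principle. The proof covers the whole $L^2$ regime. Changing one step extends it to every coupling below the weak disorder threshold.

## 1. Results and background

Let $d\ge3$ and $\beta>0$, and let $(W^x)_{x\in\mathbb Z^d}$ be independent two-sided Brownian motions. We use $\mathbb P,\mathbb E$ for this noise and $P,E$ for random walks. Let $p_r(x)$ be the kernel of the rate-one simple random walk, and let $G=\int_0^\infty p_r(0)\,dr<\infty$. For a path $X$ and a finite union $I$ of bounded intervals, put
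$$w_I(X)=\exp\Big(\beta\int_I dW^{X_r}_r-\tfrac12\beta^2|I|\Big).$$
The integral is a finite sum of Brownian increments. As in [1], for $s<t$ set
$$Z_{x,s}^{y,t}=E\big[w_{[s,t]}(X);\,X_t=y\mid X_s=x\big],\qquad Z_{x,s}^{t}=\sum_yZ_{x,s}^{y,t},\qquad Z_s^{y,t}=\sum_xZ_{x,s}^{y,t}.$$
The kernels $Z_{x,s}^{y,t}$ are strictly positive and satisfy the Chapman–Kolmogorov equation. The Feynman–Kac solution of $\partial_tu=\Delta u+\beta u\dot W$ with initial datum $f$ is
$$u_f(y,t)=\sum_xf(x)Z_{x,0}^{y,t}.$$

A *global stationary solution* is a random field $V:\mathbb Z^d\times\mathbb R\to(0,\infty)$, defined on a shift-invariant event of probability one, such that
$$V(y,t)=\sum_xV(x,s)Z_{x,s}^{y,t}\qquad\text{for all }y\text{ and all }s<t.\tag{1}$$
It is also required that $V(y,t,\omega)=V(y,0,\theta_t\omega)$, where $\theta_t$ is the Wiener shift, and that $V(\cdot,0)$ depends only on the noise before time $0$.

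Call $f:\mathbb Z^d\to[0,\infty)$ *admissible* if $f\not\equiv0$ and $\sup_xf(x)e^{-\varepsilon|x|}<\infty$ for every $\varepsilon>0$.

**Theorem 1.** *Let $\beta<\beta_2:=\sqrt{2/G}$.*

**(a) Existence.** *Almost surely $Z_{-\infty}^{y,t}=\lim_{s\to-\infty}Z_s^{y,t}$ exists for all $(y,t)$. It is a global stationary solution.*

**(b) Attraction.** *For every admissible $f$ and every $y$,*
$$\frac{u_f(y,t)}{u_f(0,t)}-\frac{Z_{-\infty}^{y,t}}{Z_{-\infty}^{0,t}}\longrightarrow0\quad\text{in probability as }t\to\infty.$$

**(c) Uniqueness.** *If $V$ is a global stationary solution and $V(\cdot,0)$ is almost surely admissible, then almost surely*
$$V(y,t)=\frac{V(0,0)}{Z_{-\infty}^{0,0}}\,Z_{-\infty}^{y,t}\qquad\text{for all }(y,t)\in\mathbb Z^d\times\mathbb R.$$

Write $\zeta_m=Z_{0,0}^m$. The weak disorder threshold $\beta_c\ge\beta_2$ is the supremum of those $\beta$ for which the martingale $(\zeta_m)_{m\ge0}$ is uniformly integrable.

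**Theorem 2.** *The conclusions of Theorem 1 hold for all $\beta<\beta_c$.*

### Previous results

Parts (b) and (c) contain the two main results of Hurth, Khanin and Navarro Lameda [1, Theorems 2 and 3]. Those assume that $\beta$ is sufficiently small and that the data satisfy $|\log f(x)|=O(|x|^{1-\epsilon})$. Their proof, the only one I know of, has four ingredients:

- a factorization of $Z_{x,0}^{y,t}$ with polynomial error for $|x-y|<t^\sigma$, $\sigma<1$, proved in the companion paper [2] by a chaos expansion and a reduction to the discrete-time estimates of [3];
- a Talagrand-type lower tail bound, also from [2];
- a uniform estimate on ratios of heat kernels, based on [3];
- a random dynamical system and the argument of the Ledrappier–Le Jan–Crauel correspondence.

Factorization on the diffusive scale is due to Sinai [4]. Kifer [5] treated continuous space and deduced attraction for $L^2$-stationary data, and Vargas [6] gave a proof of factorization using bridges. In discrete time, Junk [7] went beyond the $L^2$ regime for $|x|\le t^{3/4-\epsilon}$. Junk and Lacoin [8] recently gave a short proof in the full weak disorder regime for $|x|=O(\sqrt t)$, and left $|x|=o(t)$ as a conjecture. These ranges do not suffice for (b), because the datum $\exp(|x|^{1-\epsilon})$ pulls the endpoint out to distance of order $t^{1/(1+\epsilon)}$.

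### What is new

Sections 2–4 prove Theorem 1 using only textbook probability. They replace the four ingredients as follows.

- We condition on the jump counts instead of the endpoint. The two ends of the path then decouple by the Poisson limit of the binomial law, and a pigeonhole argument controls the bulk.
- Jensen's inequality replaces the lower tail bound, so no rate of convergence is needed.
- Running the walk for one extra unit of time gives a normalization common to all $y$, so no ratio estimate is needed.
- Uniqueness follows directly from attraction and stationarity.

The martingale argument in Section 2 is Bolthausen's [9]. The ideas of erasing the bulk noise and of comparing a bridge with free or tilted walks come from [3, 4, 6, 7].

Theorem 2 establishes the extension suggested in the fourth remark after [1, Theorem 3], except at $\beta_c$ itself. Its proof, in Section 5, is not needed for the theorems of [1].

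## 2. The stationary solution

For two paths let $L(I)=\int_I\mathbf 1\{X_r=X'_r\}\,dr$ be their collision time in $I$. The Gaussian moment formula gives
$$\mathbb E\,w_I(X)=1,\qquad \mathbb E\big[w_I(X)\,w_{I'}(X')\big]=e^{\beta^2L(I\cap I')}.\tag{2}$$

**Proof of (a).** The process $\zeta_m$ is a mean-one martingale. It is continuous by dominated convergence, since $\mathbb E E\sup_{m\le \ell}w_{[0,m]}<\infty$ for each $\ell$. By translation invariance and reversibility, $m\mapsto Z_{x,s}^{s+m}$ and $m\mapsto Z_{t-m}^{y,t}$ are copies of it.

The total collision time of two independent walks from the origin is exponential with mean $G/2$. Hence $\mathbb E\zeta_m^2\le(1-\beta^2G/2)^{-1}$ by (2), and
$$\zeta_m\to\zeta_\infty\quad\text{almost surely and in }L^1.\tag{3}$$

Fix $s<t$ and let $r\to-\infty$ in $Z_r^{y,t}=\sum_xZ_r^{x,s}Z_{x,s}^{y,t}$. Fatou's lemma gives "$\ge$" in (1) for the field $Z_{-\infty}$. Both sides have mean one, so equality holds almost surely. Thus, for every $s<t$, the event $\{Z_{-\infty}^{y,t}=0\}$ agrees almost surely with $\{Z_{-\infty}^{x,s}=0\text{ for all }x\}$, which depends only on increments before $s$. By Kolmogorov's zero–one law and $\mathbb E\zeta_\infty=1$, we get $\zeta_\infty>0$ almost surely.

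It remains to treat all times at once. Fix a realization for which convergence, positivity and (1) hold at integer times. Given a real $t$, take integers $s<t<t'$. Since $Z_{x,s}^{y,t}Z_{y,t}^{y,t'}\le Z_{x,s}^{y,t'}$, Scheffé's lemma gives
$$\sum_x\big|Z_r^{x,s}-Z_{-\infty}^{x,s}\big|\,Z_{x,s}^{y,t}\le\frac1{Z_{y,t}^{y,t'}}\sum_x\big|Z_r^{x,s}-Z_{-\infty}^{x,s}\big|\,Z_{x,s}^{y,t'}\xrightarrow[r\to-\infty]{}0 .$$
So $Z_{-\infty}^{y,t}$ exists in $(0,\infty)$ and satisfies (1) for integer $s$. Chapman–Kolmogorov extends (1) to real $s$. The event that all this holds for all real times is shift invariant. The remaining two requirements are clear from the definition of $Z_{-\infty}$. ∎

## 3. Walks with prescribed jump counts

For each of the $2d$ unit vectors $v\in\mathbb Z^d$, let $N_v$ be an independent Poisson process of rate $1/(2d)$ on $[0,T]$. Call their joint law $P$. Then
$$X_r=\sum_v v\,N_v((r,T])$$
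is a simple random walk run backward from $X_T=0$. For $n=(n_v)$, let $P_n$ be $P$ conditioned on $N_v([0,T])=n_v$ for all $v$. Under $P_n$ the jump times are independent and uniform, and $X_0=x_n:=\sum_vn_vv$.

Fix an integer $k\ge2$, put $\rho=1-1/k$, and cut $[0,T]$ into equal intervals $I_1,\dots,I_k$. In the next two lemmas assume that
$$n_v\ge\rho T/(2d)\quad\text{for all }v.\tag{4}$$
Let $Q_n$ be the law of independent Poisson processes with rates $n_v/T$.

On $I_j^c=[0,T]\setminus I_j$ we always reconstruct the path from the jumps in $I_j^c$. We go forward from $X_0=x_n$ to the left of $I_j$, and backward from $X_T=0$ to its right. Under $P_n$ this gives the true path. Under $Q_n$ it gives two independent unconditioned walks.

**Lemma 3.** *The law of the jumps in $I_j^c$ under $P_n$ has density at most $C_k=(9k)^d$ with respect to their law under $Q_n$.*

*Proof.* Let $\pi_a$ be the Poisson mass function with mean $a$. Since $P_n$ is also $Q_n$ conditioned on the counts being $n$, the density is
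$$\prod_v\frac{\pi_{n_v/k}\big(n_v-N_v(I_j^c)\big)}{\pi_{n_v}(n_v)}.$$
Stirling's formula gives $\max\pi_a\le a^{-1/2}$, and $\pi_i(i)\ge1/(3\sqrt i)$ for integers $i\ge1$. So each of the $2d$ factors is at most $3\sqrt k$. ∎

Now let $X,X'$ be independent with law $P_n$, and write $L=L([0,T])$.

**Lemma 4.** *For $0\le m\le T/2$,*
$$E_n^{\otimes2}L([m,T-m])\le2C_k^2\int_m^\infty p_r(0)\,dr.\tag{5}$$
*For $0<\gamma<2\rho^2/G$,*
$$E_n^{\otimes2}e^{\gamma L}\le kC_k^2\Big(1-\frac{\gamma G}{2\rho^2}\Big)^{-2}.\tag{6}$$

*Proof.* Under $Q_n^{\otimes 2}$, the difference $X-X'$, read from either end, is a walk started at $0$. By (4) its jump rate in each direction is at least $2\rho/(2d)$. It is therefore a simple walk of rate $2\rho$ plus an independent walk. After time $r$ it is at $0$ with probability at most $\max_zp_{2\rho r}(z)=p_{2\rho r}(0)$. Apply Lemma 3 with $j=k$ on $[0,T/2]$ and with $j=1$ on $[T/2,T]$. Integrating in $r$ and using $2\rho\ge1$ gives (5).

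One of the $k$ intervals carries at most a fraction $1/k$ of the collision time. Hence
$$e^{\gamma L}\le\sum_{j=1}^ke^{(\gamma/\rho)L(I_j^c)}.\tag{7}$$
If the difference walk is run forever, its total time at $0$ is exponential, with mean at most $G/(2\rho)$ by the bound above. Under $Q_n^{\otimes2}$, the variable $L(I_j^c)$ is dominated by the sum of two independent such times. Applying Lemma 3 to each term of (7) gives (6). ∎

From now on fix $y$ and let $T=t+1$. For $0<m\le t/2$ define
$$M=E_n\big[w_{[0,T]}(X);\,X_t=y\big],\qquad \Pi_m=Z_{x_n,0}^{m}\;Z_{t-m}^{y,t}\;Z_{y,t}^{0,T}.$$
Both have mean at most one, for every $n$.

**Proposition 5.** *If $t\to\infty$ and $n=n(t)$ satisfies $n_v/T\to1/(2d)$ for all $v$, then $\mathbb E|M-\Pi_{t/2}|\to0$.*

*Proof.* Split $[0,T]$ into the bulk $B=(m,t-m)$ and the ends $J=[0,T]\setminus B$. Put $M_m=E_n[w_J(X);X_t=y]$.

*Step 1: the bulk noise can be erased.* Choose $\gamma$ and $k$ with $\beta^2<\gamma<2\rho^2/G$, and let $\alpha=\beta^2/\gamma$. Condition (4) holds for large $t$. By (2) and Hölder's inequality,
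$$\begin{aligned}\mathbb E(M-M_m)^2&=E_n^{\otimes2}\big[e^{\beta^2L}-e^{\beta^2L(J)};\,X_t=X'_t=y\big]\\&\le E_n^{\otimes2}\big[e^{\beta^2L}\min(1,\beta^2L(B))\big]\\&\le\big(E_n^{\otimes2}e^{\gamma L}\big)^{\alpha}\big(\beta^2E_n^{\otimes2}L(B)\big)^{1-\alpha}.\end{aligned}$$
Lemma 4 now gives
$$\lim_{m\to\infty}\limsup_{t\to\infty}\mathbb E|M-M_m|=0.\tag{8}$$

*Step 2: the ends decouple.* Fix $m$. Under $P_n$ both endpoints are fixed, so $w_J(X)\mathbf 1\{X_t=y\}$ is a function $F(\xi)$ of the configuration $\xi$ of jumps in $J$. It satisfies $\mathbb EF(\xi)\le1$ for each $\xi$. Let $\nu_n$ and $\nu$ be the laws of $\xi$ under $P_n$ and $P$. Then $\int F\,d\nu_n=M_m$. Also $\int F\,d\nu=\Pi_m$, because under $\nu$ the two ends are independent simple walks.

Under $P_n$ the counts $N_v(J)$ are independent binomials with parameters $n_v$ and $|J|/T$, where $|J|=2m+1$ is fixed. They converge in total variation to Poisson variables of mean $|J|/(2d)$. Given these counts, the jump times are independent and uniform on $J$ under both laws. Therefore
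$$\mathbb E|M_m-\Pi_m|\le\int\mathbb EF\;d|\nu_n-\nu|\xrightarrow[t\to\infty]{}0.\tag{9}$$

*Step 3: changing the horizon.* The three factors of $\Pi_m$ depend on the independent noises in $[0,t/2]$, $[t/2,t]$ and $[t,T]$. So
$$\mathbb E|\Pi_m-\Pi_{t/2}|\le2\,\mathbb E|\zeta_m-\zeta_{t/2}|.$$
Let $t\to\infty$ and then $m\to\infty$, and use (3), (8) and (9). ∎

## 4. Attraction and uniqueness

**Proof of (b).** Put $c_t=Ef(X_0)$ and define a probability measure on jump counts by
$$\mu_t(n)=c_t^{-1}f(x_n)\,P\big(N_v([0,T])=n_v\text{ for all }v\big).$$
By reversibility and the Markov property at time $t$,
$$\sum_n\mu_t(n)\,M=c_t^{-1}E\big[f(X_0)w_{[0,T]}(X);X_t=y\big]=c_t^{-1}u_f(y,t)\,Z_{y,t}^{0,T}.\tag{10}$$

We first show that $\mu_t$ concentrates on the counts covered by Proposition 5. Since $|X_0|$ is at most the total number of jumps, admissibility gives $Ef(X_0)^2\le C_\varepsilon\exp(T(e^{2\varepsilon}-1))$ for every $\varepsilon>0$. Thus $Ef(X_0)^2\le e^{o(t)}$. Choosing $z$ with $f(z)>0$ gives $c_t\ge f(z)p_T(z)=e^{-o(t)}$. For each $\delta>0$, the event
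$$\max_v\big|n_v/T-1/(2d)\big|>\delta$$
has exponentially small probability under $P$. By Cauchy–Schwarz, its $\mu_t$-probability tends to zero. The same is then true for some $\delta=\delta_t\to0$.

Outside this event Proposition 5 holds uniformly, as we see by applying it to the worst $n$. On the event we use $\mathbb E|M-\Pi_{t/2}|\le2$. With (10), this yields
$$Z_{y,t}^{0,T}\Big(\frac{u_f(y,t)}{c_t}-A_t\,Z_{t/2}^{y,t}\Big)\to0\ \text{ in }L^1,\qquad A_t:=\sum_n\mu_t(n)\,Z_{x_n,0}^{t/2}.$$

The variable $A_t$ does not depend on $y$, and it is an average of copies of $\zeta_{t/2}$. By Jensen's inequality and (3),
$$\mathbb P(A_t\le\varepsilon)\le \mathbb E\,e^{1-A_t/\varepsilon}\le \mathbb E\,e^{1-\zeta_{t/2}/\varepsilon}\le \mathbb E\,e^{1-\zeta_\infty/\varepsilon}.\tag{11}$$
The right side tends to zero with $\varepsilon$, because $\zeta_\infty>0$. So we may divide by $A_t$. We may also divide by $Z_{y,t}^{0,T}$, which is positive and has a law independent of $t$. Using (3) once more,
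$$\frac{u_f(y,t)}{c_tA_t}-Z_{-\infty}^{y,t}\to0\quad\text{in probability}.$$
Apply this at $y$ and at $0$. The pair $(Z_{-\infty}^{y,t},Z_{-\infty}^{0,t})$ has a fixed law on $(0,\infty)^2$, so taking the quotient proves (b). ∎

**Proof of (c).** By (b), for every deterministic admissible $f$,
$$\frac{u_f(y,t)}{u_f(0,t)}-\frac{u_1(y,t)}{u_1(0,t)}\to0\quad\text{in probability},$$
where $u_1$ has constant initial datum $1$. This statement involves only the noise after time $0$, of which $V(\cdot,0)$ is independent. By Fubini and bounded convergence it also holds for $f=V(\cdot,0)$, in which case $u_f=V$. Applying (b) to $u_1$, we obtain
$$\frac{V(y,t)}{V(0,t)}-\frac{Z_{-\infty}^{y,t}}{Z_{-\infty}^{0,t}}\to0\quad\text{in probability}.$$
By stationarity, the law of this difference does not depend on $t\in\mathbb R$. It therefore vanishes almost surely for each $t$.

So almost surely $V(\cdot,s)=\kappa_sZ_{-\infty}^{\cdot,s}$ for every integer $s$, with some $\kappa_s>0$. By (1), $V(\cdot,t)=\kappa_sZ_{-\infty}^{\cdot,t}$ for all real $t\ge s$. Taking $t=0$ shows that $\kappa_s=\kappa_0$ for all $s\le0$, which proves (c). ∎

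This completes the proof of Theorem 1, and hence of both main theorems of [1].

## 5. Extension to all $\beta<\beta_c$

The assumption $\beta<\beta_2$ was used only to obtain (3) and (8). We now prove both for $\beta<\beta_c$. The second moment is replaced by size-biasing, a method used for polymers by Birkner [10].

Write $w^b$ for the weight with coupling $b$. The Cameron–Martin formula says that, for a fixed path $X$ and $I'\subset I$,
$$\text{tilting }\mathbb P\text{ by }w^b_I(X)\text{ amounts to replacing }w_{I'}(X')\text{ by }e^{b\beta L(I')}w_{I'}(X').\tag{12}$$
This holds jointly for all $X'$ and $I'$.

The next lemma combines the monotonicity in $\beta$ of [11] with Junk's comparison argument [12].

**Lemma 6.** *Let $0<\rho\le1$ and $b<\sqrt\rho\,\beta_c$. Consider all $\ell\ge0$ and all nearest-neighbour walks with constant jump rates at least $\rho/(2d)$ in each direction. The variables $E\,w^b_{[0,\ell]}(X)$ form a uniformly integrable family.*

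*Proof.* Write $X$ as a simple walk of rate $\rho$ plus an independent walk, and condition on the latter. The noise seen from a fixed moving point has the original law. By Brownian scaling, $Ew^b_{[0,\ell]}(X)$ is thus an average of copies of $\zeta_{\rho\ell}$ at coupling $b/\sqrt\rho$. Adding an independent noise shows that each copy is a conditional expectation of a copy at any larger coupling. Choose a larger coupling at which $\zeta$ is uniformly integrable, and apply Jensen's inequality to $x\mapsto(x-K)^+$. ∎

The case $\rho=1$ gives (3). Now choose $\gamma>\beta^2$ and $k$ so that, with $\rho=1-1/k$,
$$b:=\frac{\gamma}{\rho\beta}<\sqrt\rho\,\beta_c .$$
Let $E'_n$ denote expectation over $X'$ alone. The following lemma replaces (6).

**Lemma 7.** *The variables $Y=E'_n[e^{\gamma L}w_{[0,T]}(X')]$ are tight under $P_n\otimes\mathbb P$, uniformly over $T$ and $n$ satisfying (4).*

*Proof.* By the pigeonhole inequality (7),
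$$Y\le\sum_jE'_n\big[e^{b\beta L(I_j^c)}w_{[0,T]}(X')\big].$$
Averaging the $j$-th term over the noise in $I_j$ gives $Y_j=E'_n[e^{b\beta L(I_j^c)}w_{I_j^c}(X')]$. By the conditional Markov inequality, it suffices to show that each $Y_j$ is tight.

Lemma 3, applied to $X'$, gives
$$Y_j\le C_k\prod_HY_H,\qquad Y_H=E'_{Q_n}\big[e^{b\beta L(H)}w_H(X')\big],$$
where $H$ runs over the at most two components of $I_j^c$. By Lemma 3 applied to $X$, it suffices to show that $Y_H$ is tight under $Q_n\otimes\mathbb P$.

Put $S=E_{Q_n}w_H$ and $S^b=E_{Q_n}w^b_H$. By (12),
$$(Q_n\otimes\mathbb P)(Y_H>K)=\mathbb E\big[S^b;\,S>K\big].$$
Here $\mathbb P(S>K)\le1/K$. The variables $S^b$ are uniformly integrable by Lemma 6, with time reversed for the right component. So the right side tends to zero uniformly as $K\to\infty$. ∎

**Proof of Theorem 2.** It remains to prove (8). Let $h(a,a')=(a-a')/(a+a')$. For large $t$, the variables $M$ and $M_m$ are positive. They have the same mean, which is at most one. By Cauchy–Schwarz,
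$$\big(\mathbb E|M-M_m|\big)^2\le2\,\mathbb E\frac{(M-M_m)^2}{M+M_m}=4\,\mathbb E\big[M\,h(M,M_m)\big].$$
By (12) with coupling $\beta$, the last expectation equals $E_n[\mathbb E\,h(U+R,U_m);X_t=y]$, where
$$\begin{aligned}U_m&=E'_n\big[e^{\beta^2L(J)}\,w_J(X');\,X'_t=y\big]\ \ge M_m,\\ U&=E'_n\big[e^{\beta^2L(J)}\,w_{[0,T]}(X');\,X'_t=y\big],\\ R&=E'_n\big[(e^{\beta^2L}-e^{\beta^2L(J)})\,w_{[0,T]}(X');\,X'_t=y\big].\end{aligned}$$

The function $h$ is concave in its first variable, so
$$h(U+R,U_m)-h(U,U_m)\le h(R,U_m)-h(0,U_m)=\frac{2R}{R+U_m}.$$
For fixed $X$, the variable $U_m$ is the conditional expectation of $U$ given the noise in $J$. Jensen's inequality gives $\mathbb E\,h(U,U_m)\le0$. Therefore
$$\big(\mathbb E|M-M_m|\big)^2\le8\,E_n\mathbb E\,\frac{R}{R+M_m}.\tag{13}$$

Hölder's inequality, used as in Step 1 with $\alpha=\beta^2/\gamma$, gives
$$R\le Y^\alpha\Big(\beta^2E'_n\big[L(B)\,w_{[0,T]}(X')\big]\Big)^{1-\alpha}.$$
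Here $Y$ is tight, and the expression in parentheses has mean $\beta^2E_n^{\otimes2}L(B)$. By (5), $R\to0$ in probability as $t\to\infty$ and then $m\to\infty$.

Finally, (9) holds for every $\beta$, and the variables $1/\Pi_m$ are tight by the bound used in (11). Thus
$$\lim_{\varepsilon\to0}\,\sup_m\,\limsup_{t\to\infty}\mathbb P(M_m\le\varepsilon)=0.$$
So the right side of (13) tends to zero as $t\to\infty$ and then $m\to\infty$. This proves (8). ∎

**Remark.** The proof of Proposition 5 works unchanged with $t=T$ and $y=0$, where $Z_{0,T}^{0,T}=1$. If $|x|=o(T)$, Stirling's formula gives $p_T(x)=e^{-o(T)}$. Conditionally on $X_0=x$, the counts therefore still satisfy $n_v/T\to1/(2d)$ in probability. Averaging over them gives, for every $\beta<\beta_c$,
$$\mathbb E\,\Big|\frac{Z_{x,0}^{0,T}}{p_T(x)}-Z_{x,0}^{T/2}\,Z_{T/2}^{0,T}\Big|\to0 .$$
This is the $L^1$ analogue, for the present model, of the sub-ballistic factorization conjectured in discrete time in [8].
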